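# Five-entropic matroids are quinary: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalantari and Khazaei proved that a matroid is 5-entropic if and only if it is representable over $\mathbb F_5$. We give a short, computer-free proof that assumes only textbook matroid theory. It establishes a stronger statement by induction on rank: every almost affine code over five symbols whose matroid is 3-connected, with at least four elements, is linear up to relabelling the symbols.

## 1. Introduction

A finite matroid $M=(E,r)$ is *$q$-entropic* if there are random variables $(X_e)_{e\in E}$ on a common $q$-element alphabet with $H(X_A)=r(A)\log q$ for all $A\subseteq E$.

For $q=2,3$ these are exactly the $\mathbb F_q$-representable matroids, by Beimel and Chor [4] (see also [1]). The same holds for $q=4$, by Kalantari and Khazaei [5] and independently by Beimel, Ben-Efraim, Farràs and Moya [3], who also settled $q=6$. The case $q=5$ is the following theorem.

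**Theorem A** (Kalantari and Khazaei [6]). *A finite matroid is 5-entropic if and only if it is representable over $\mathbb F_5$.*

To my knowledge, the only previous proof is the one in [6]. It assigns cross ratios to the $U_{2,4}$-minors and verifies the relations in the Baker–Lorscheid presentation of the foundation of a matroid [2], which rests on Tutte's homotopy theorem. The verification uses the classification of Latin squares of order five and a computer-assisted classification of MDS codes [7]. It also needs separate exclusions of $F_7$ and $F_7^*$, the latter through the four quasigroups theorem.

**What is new.** The proof below cites none of these results. It derives Theorem A from the following stronger theorem, which is better suited to induction.

Write $\mathbb F=\mathbb F_5$. A *code for $M$* is a set $C\subseteq\mathbb F^E$ whose projection $C_A$ to $\mathbb F^A$ has exactly $5^{r(A)}$ words for every $A\subseteq E$. These are the almost affine codes of [11] on five symbols.

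**Theorem B.** *Let $M$ be a 3-connected matroid with at least four elements. Every code for $M$ becomes a linear subspace of $\mathbb F^E$ after a suitable permutation of the symbols in each coordinate.*

For uniform matroids of rank at least three, this is the five-symbol case of the theorem of Kokkala, Krotov and Östergård [7], which is thus also proved here by hand.

The main step is Lemma 4. It says that a code is linear, up to relabelling, once its slices along two coordinates are linear in compatible ways. In rank three we check this directly. In higher rank the slices are linear by induction, and compatibility is automatic.

**Credits.** Induction on slices is used for MDS codes in [7]. Lemmas 1–3 are classical, and versions of them appear in [6, 7]. The subsquare count in Lemma 3 is Mann's [8]. The fact that $M(K_4)$ forces a group is also classical; see [9]. Lemma 5 is a weak form of known connectivity results [12, 13], and step (ii) of its proof follows a lemma of Whittle [12]. All of these are proved in full below. Matroid terminology follows Oxley [10].

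## 2. Codes

Let $C$ be a code for $M$. Counting words shows that, for an independent set $I$, the subword $x_I$ takes every value in $\mathbb F^I$ and determines $x_{\operatorname{cl}(I)}$.

The projection $C_A$ is a code for $M|A$. For a nonloop $a$ and $s\in\mathbb F$, the *slice*
$$C^{a=s}=\{x\in C:x_a=s\}$$
is a code for $M/a$, once the constant coordinate $a$ is ignored. To count its projection to a set $A$, extend $\{a\}$ to a basis of $A\cup\{a\}$. Hence every minor of $M$ has a code.

**Theorem B implies Theorem A.** If a matrix over $\mathbb F$ represents $M$, then a uniformly random vector in its row space shows that $M$ is 5-entropic.

Conversely, let $(X_e)$ witness that $M$ is 5-entropic, with alphabet $\mathbb F$. Let $I$ be a basis of $A\subseteq E$. Since $H(X_A)=H(X_I)=|I|\log5$, the variable $X_I$ is uniform on $\mathbb F^I$ and determines $X_A$. So the support of $(X_e)$ is a code for $M$.

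Suppose that some matroid has a code but is not $\mathbb F$-representable, and take a minor-minimal one. It has at least four elements. It is also 3-connected, since otherwise it is a direct sum or 2-sum of matroids isomorphic to proper minors, and these sums preserve $\mathbb F$-representability [10, §§4.2, 7.1, 8.3]. By Theorem B it has a linear code. The columns of a generator matrix of this code represent it, a contradiction. ∎

It remains to prove Theorem B. A *relabelling* permutes the symbols in each coordinate. A *linearization* of $C$ is a relabelling that makes $C$ an affine subspace. A translation then makes it linear.

Linearizations pass to projections and slices. Loops give constant coordinates, and parallel elements give coordinates that are permutations of each other. So, when looking for a linearization, we may assume that $M$ is simple.

Disjoint affine hyperplanes are parallel. We use this fact in the following form.

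> **(P)** If the five level sets of a function $\mathbb F^n\to\mathbb F$ are affine hyperplanes, then the function becomes affine after its values are permuted.

Two relabellings *agree at $e$* if the labels they assign in coordinate $e$ are related by an affine bijection of $\mathbb F$. Such a change of labels preserves affine subspaces.

**Lemma 1.** *If $e$ lies in a circuit with at least three elements, then any two linearizations of $C$ agree at $e$.*

*Proof.* By projecting and slicing, assume that $M=U_{2,3}$, with $e$ the first coordinate. Up to affine changes of labels, both linearizations turn $C$ into $\{(u,v,u+v)\}$. They therefore differ by permutations $\varphi,\psi,\chi$ with $\varphi(u)+\psi(v)=\chi(u+v)$. Then $\varphi(u+1)-\varphi(u)=\psi(1)-\psi(0)$ for every $u$, so $\varphi$ is affine. ∎

## 3. Rank two

**Lemma 2.** *Let $S\subseteq\mathbb F^2$ have five points. If the functions $u$, $v$ and $\alpha u+\beta v$, where $\alpha\beta\ne0$, are each injective on $S$, then $S$ is an affine line.*

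*Proof.* Rescale so that $\alpha=\beta=1$. Then $S$ is the graph of a permutation $\tau(u)=c_0+c_1u+\dots+c_4u^4$ for which $u+\tau(u)$ is also a permutation. Summing over $\mathbb F$, we have $\sum u=\sum u^2=0$. Hence
$$-c_4=\sum\tau(u)=0,\qquad -2c_3=2\sum u\tau(u)=\sum\big((u+\tau(u))^2-u^2-\tau(u)^2\big)=0 .$$
A polynomial of degree two is not injective on $\mathbb F$, so $\tau$ is affine. ∎

**Lemma 3.** *Every code for $U_{2,n}$ with $n\ge4$ has a linearization.*

*Proof.* The first three coordinates give the row, column and symbol of a Latin square.

This square has no $2\times2$ subsquare. Otherwise there are two-element sets $S_1,S_2,S_3$ such that only the four words of the subsquare satisfy at least two of the conditions $x_i\in S_i$. The five words with any given value of $x_4$ satisfy these conditions six times in total, so one of them lies in the subsquare. The five values of $x_4$ thus give five different words of the subsquare, which is impossible.

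View the rows as bijections from columns to symbols. For distinct rows $\rho,\rho'$, the permutation $\rho'\rho^{-1}$ has no cycle of length one or two, so it is a 5-cycle. Relabel the columns and symbols so that two of the rows are $v\mapsto v+2$ and $v\mapsto v+3$.

The other three rows are then even permutations with $\rho(v)\in\{v-1,v,v+1\}$. Their cycles follow the edges of a pentagon, so each is the identity, a rotation $v\mapsto v\pm1$, or a double transposition. Together they have exactly five fixed points, one in each column. Hence one of them is the identity and the other two are the rotations. After relabelling the rows, $x_3=x_1+x_2$.

By Lemma 2, the level sets of each further coordinate are affine lines in the $(x_1,x_2)$-plane. Apply (P). ∎

## 4. Gluing slices

Put $\lambda(X,Y)=r(X)+r(Y)-r(M)$. Call $M$ *solid* if $r(M)\ge3$ and
$$\lambda(X,Y)\ge2\quad\text{whenever }X\cup Y=E\text{ and }r(X),r(Y)\ge2 .$$
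This is vertical 3-connectivity, and it is unaffected by loops and parallel elements. Every 3-connected matroid of rank at least three is solid. Indeed, neither set of a violating pair spans, so $(X,E-X)$ would be a 1- or 2-separation.

A *line* of $M$ is a flat of rank two. In a solid matroid, **the complement of every line is spanning**, because $\lambda(L,H)=1$ for a line $L$ and a hyperplane $H$.

**Lemma 4.** *Let $C$ be a code for a simple solid matroid. Let $a\ne b$ be elements and put $L=\operatorname{cl}\{a,b\}$. Suppose that linearizations of the ten slices $C^{a=s}$, $C^{b=t}$ are given, and that for all $s,t$ those of $C^{a=s}$ and $C^{b=t}$ agree at every element of $E-L$. Then $C$ has a linearization.*

*Proof.* All ten linearizations agree on $E-L$, so we may use common labels there. Choose a basis $B\subseteq E-L$, and identify $C$ with the affine space $\mathbb F^B$ by projection. Each of the ten slices is then an affine hyperplane on which every $x_e$ with $e\notin L$ is an affine function. We make every coordinate an affine function on all of $\mathbb F^B$.

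*The elements $a$ and $b$.* By (P), we can relabel $x_a$ and $x_b$ to be affine.

*Elements $e\notin L$.* Choose $I\subseteq B$ so that $\{a,b\}\cup I$ is a basis. Then $(x_a,x_b,x_I)$ is an affine coordinate system. Write $x_e$ as a polynomial in these coordinates, of degree at most four in each. It is affine whenever $x_a$ is fixed and whenever $x_b$ is fixed, so
$$x_e=\kappa\,x_ax_b+(\text{an affine function}).$$
If $\kappa\neq0$, then $(x_a,x_I)$ determines $x_e$ for exactly one value of $x_a$. But it does so for every value if $e\in\operatorname{cl}(I\cup\{a\})$, and for no value otherwise. Hence $\kappa=0$.

*Elements $e\in L-\{a,b\}$.* Some circuit $Z\subseteq(E-L)\cup\{a,b\}$ contains both $a$ and $b$. Otherwise $(E-L)\cup\{a,b\}$ has a partition $(X,Y)$ with $a\in X$, $b\in Y$ and $r(X)+r(Y)=r(M)$. By symmetry we may assume $r(Y)\ge2$, and then $\lambda(X\cup L,Y)\le1$ contradicts solidity.

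Choose $c\in Z-\{a,b\}$ and fix the coordinates in $J=Z-\{a,b,c\}$. On the resulting code for $M/J$, the pair $(x_a,x_b)$ takes all 25 values, and
$$x_c=\alpha x_a+\beta x_b+\gamma\qquad\text{with }\alpha\beta\ne0 .$$
Now $x_e$ is a function of $(x_a,x_b)$ on all of $C$. Consider its level sets in $\mathbb F^2$. If $e$ is parallel to $c$ in $M/J$, they are the level lines of $\alpha x_a+\beta x_b$. If not, then $x_a$, $x_b$ and $\alpha x_a+\beta x_b$ are injective on each of them, so they are affine lines by Lemma 2. In both cases, (P) makes $x_e$ affine. ∎

## 5. Choosing the two coordinates

This section concerns matroids only. It proves a known fact by a standard uncrossing argument.

**Lemma 5.** *A simple solid matroid $M$ of rank at least four has two elements $a\neq b$ such that $M/a$ and $M/b$ are solid.*

*Proof.* Call $e$ *good* if $M/e$ is solid. A *split* is a pair $(X,Y)$ of intersecting flats, each of rank at least three, with $X\cup Y=E$ and $\lambda(X,Y)\le2$. If $e$ is not good, then $e\in X\cap Y$ for some split: add $e$ to both sets of a violating pair in $M/e$, and take closures. Every split has two properties.

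(i) *$X-Y$ spans $X$, and likewise $Y-X$ spans $Y$.* Otherwise $X-Y$ lies in a set $X'$ of rank $r(X)-1$, and $\lambda(X',Y)\le1$.

(ii) *If $r(X)=3$ and $X$ contains a line $\ell$ with at least three points, then $X-Y$ contains a good element.* By (i), choose $w\in X-Y$ outside $\ell$. Suppose that $w\in X'\cap Y'$ for a split $(X',Y')$. One side, say $X'$, contains two points of $\ell$, and hence contains $X$. Then $Y'-X'\subseteq Y$. So $w\in Y'\subseteq Y$ by (i), a contradiction.

Suppose that there is at most one good element. Among the splits $(P,Q)$ in which $Q$ contains every good element, choose one with $Q$ maximal. Take any $e\in P-Q$ and a split $(X,Y)$ with $e\in X\cap Y$. Submodularity gives
$$\lambda(P\cap X,Q\cup Y)+\lambda(P\cup X,Q\cap Y)\le4 .$$
If $r(Q\cap Y)\ge2$, the second term is at least two, so the first is at most two. By maximality, $(P\cap X,\operatorname{cl}(Q\cup Y))$ is not a split. Hence
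$$r(Q\cap Y)\ge2\ \Longrightarrow\ r(P\cap X)\le2,\tag{1}$$
and the same holds with $X$ and $Y$ exchanged.

Suppose that both $Q\cap X$ and $Q\cap Y$ have rank at least two. Then $P$ is the union of two lines through $e$, and has rank three. By (i) and $P\cap Q\ne\varnothing$ we have $|P|\ge4$, so one of these lines has at least three points. Now (ii) gives a good element outside $Q$, a contradiction.

So we may assume $r(Q\cap X)\le1$, and hence $r(Q\cap Y)\ge2$. By (1) and $r(X)\ge3$, we have $X=\ell\cup\{w\}$, where $\ell\subseteq P-Q$ is a line through $e$ and $w\in Q$. By (i),
$$|\ell|\ge3,\qquad \ell\cap Y=\{e\},\qquad Y=\operatorname{cl}(E-\ell-w).$$
By (ii), $w$ is the unique good element, so it does not depend on $e$.

Repeat this construction with an element $f\in\ell-e$ in place of $e$, obtaining $\ell'$ and $Y'$. Since $f\notin Y$, the line $\ell'$ has at most one point in $Y$. It avoids $w$, so it has at least two points in $\ell$. Thus $\ell'=\ell$, and therefore $Y'=Y$. But $f\in Y'$ and $f\notin Y$, a contradiction. ∎

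## 6. Proof of Theorem B

A 3-connected matroid with at least four elements is either $U_{2,n}$ with $n\ge4$ or solid. By Lemma 3, it suffices to prove that *every code $C$ for a solid matroid $M$ has a linearization.* We use induction on $r(M)$ and assume that $M$ is simple. In each case we find $a,b$ satisfying the hypotheses of Lemma 4, and write $L=\operatorname{cl}\{a,b\}$.

### Rank at least four

Take $a,b$ from Lemma 5. By induction, all ten slices have linearizations.

Let $c\notin L$. In the solid matroid $M/a$, the complement of the line through $b$ and $c$ is spanning. So in $M/\{a,b\}$ the nonloop $c$ is spanned by elements outside its parallel class. It therefore lies in a circuit with at least three elements. Lemma 1, applied to $C^{a=s}\cap C^{b=t}$, shows that the linearizations of $C^{a=s}$ and $C^{b=t}$ agree at $c$. Lemma 4 applies.

### Rank three

We begin with two observations.

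- If a point $p$ lies on at least four lines, then its slices have linearizations, by Lemma 3.
- If linearizations of $C^{a=s}$ and $C^{b=t}$ agree at one element $c\notin L$, then they agree at every $d\notin L$. Indeed, on their five common words, $x_d$ is a bijective function of $x_c$ that is affine in both labellings.

**Case 1: some line $T$ has at least three points.**

We first show that $C_T$ has a linearization. Every slice at a point $p\notin T$ projects onto $C_T$, so this is clear if some such $p$ lies on at least four lines.

Otherwise $|T|=3$ and every line meets $T$. Choose a basis $\{p_1,p_2,p_3\}$ outside $T$, and let $t_{ij}$ be the point where the line $p_ip_j$ meets $T$. These three points are distinct. Each value of $x_{t_{ij}}$ defines a permutation $x_{p_i}\mapsto x_{p_j}$, and this gives a set $G_{ij}$ of five permutations. Fixing $x_{t_{12}}$ and $x_{t_{23}}$ determines $x_{t_{13}}$ and leaves $x_{p_1}$ free. Hence
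$$G_{23}G_{12}\subseteq G_{13}.$$
Relabel $p_2$ and $p_3$ so that $G_{12}$ and $G_{23}$ contain the identity. The three sets are then equal and closed under composition. They form a group of order five, and $C_T$ is its multiplication table. So $C_T$ has a linearization.

Now every slice at a point $p\notin T$ has a linearization. Either $p$ lies on at least four lines, or $M/p$ simplifies to its restriction to $T$ and we use the linearization of $C_T$. All these linearizations agree on $T$, by Lemma 1 applied to $C_T$.

Take any distinct $a,b\notin T$. Since $T$ has a point outside $L$, the second observation shows that Lemma 4 applies.

**Case 2: every line has two points.**

Here $M=U_{3,n}$, and $n\ge5$ because the complement of a line is spanning. Any three coordinates determine a word, and every slice has a linearization. Fix distinct elements $a,b,c,d,e$ and symbols $s,t$. It suffices to show that the linearizations of $C^{a=s}$ and $C^{b=t}$ agree at $c$.

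Use the labels that linearize $C^{a=s}$. After affine changes, on this slice we have
$$x_b=x_d-mx_c,\qquad x_e=x_d-m'x_c,$$
with $m,m'$ distinct and nonzero. If $m'=-m$, then $x_b=x_e-2mx_c$ and $x_d=x_e-mx_c$. So, exchanging $d$ and $e$ if necessary, we may assume $m'\neq -m$. Then $m'/m=2^{\pm1}$, and rescaling $x_c$ gives $\{m,m'\}=\{1,2\}$.

Keep these labels, and identify $C^{b=t}$ with the $(x_c,x_d)$-plane. We claim that each level set $\Gamma$ of $x_e$ in this plane is an affine line.

The set $\Gamma$ is the graph of a permutation, and it contains exactly one word $w$ with $w_a=s$. Write its points as $(w_c+u,\;w_d+\tau(u))$, where $\tau$ is a permutation fixing $0$. For $u\neq0$, let $x$ be the corresponding word of $\Gamma$, and let $y$ be the word of $C^{a=s}$ with $(y_c,y_d)=(x_c,x_d)$. Since $x\ne y$, they agree in no third coordinate. Thus $y_b\ne x_b=w_b$ and $y_e\neq x_e=w_e$. As $y$ and $w$ both lie in $C^{a=s}$, this says that $\tau(u)\ne u,2u$. Hence
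$$\tau(u)\in\{3u,4u\}\qquad(u\ne0).$$
If $\tau(u)=3u$, then injectivity gives $\tau(2u)\ne3u=4\cdot2u$, so $\tau(2u)=3\cdot2u$. Since $2$ generates $\mathbb F^\times$, either $\tau(u)=3u$ for all $u$ or $\tau(u)=4u$ for all $u$. This proves the claim.

By (P), the projection of $C^{b=t}$ to the circuit $\{c,d,e\}$ of $M/b$ has a linearization that keeps our labels at $c$ and $d$. By Lemma 1, the linearization of $C^{b=t}$ agrees with these labels at $c$. So Lemma 4 applies.

This proves Theorem B, and with it Theorem A. ∎
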